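\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}

\title{Maximum typical ranks and odd cycle transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how far the rank of a generic partial symmetric $n\times n$ matrix can always be lowered by a real completion. Bernstein, Blekherman and Lee showed that $n$ is a typical rank exactly when the graph of unspecified entries is bipartite. We extend this to every corank: the maximum typical rank is within a bounded distance of $n$ if and only if that graph can be made bipartite by deleting a bounded number of vertices. Our bounds are exponential in general and polynomial for connected graphs of bounded degree. We also determine exactly which patterns have $n-1$ as a typical rank, and we settle a conjecture on the inertia of partial matrices with no singular completion.
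\end{abstract}

\maketitle

\section{Introduction}

Consider the partial symmetric matrices
\[
\begin{pmatrix} a&*\\ *&b\end{pmatrix},\qquad
\begin{pmatrix} *&a\\ a&*\end{pmatrix},\qquad
\begin{pmatrix} *&a&b\\ a&*&c\\ b&c&*\end{pmatrix},
\]
where $a,b,c$ are nonzero real numbers. The first has no singular real completion when $ab<0$. The second can always be completed to corank one, and the third to corank two. The question behind this paper is which patterns of unknown entries guarantee a real completion of large corank, whatever generic values are placed in the known entries.

A rank $r$ is \emph{typical} for a pattern if it is the minimum rank of a real completion throughout some nonempty open set of partial matrices. The typical ranks form an interval, whose lower end is the generic completion rank over $\cc$ \cite{BBS}. Our concern is the upper end. Bernstein, Blekherman and Lee \cite[Theorem 2.2]{BBL} proved that it equals the size $n$ of the matrix if and only if the graph of unknown entries is bipartite. They deduced that it is at least $n-\tau$ if that graph becomes bipartite after deleting $\tau$ vertices, and showed that this bound is not always attained \cite[Corollary 2.3, Example 2.4]{BBL}. We prove a converse: the maximum typical rank is close to $n$ \emph{only} when the graph is close to bipartite.

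The closest later work that we know of is by Dressler and Krone \cite{DK}, who treat matrices without symmetry. In that setting they characterize the patterns with typical rank $n-1$, and show that $(4^k-1)/3$ unknown diagonal entries guarantee corank $k$. The symmetric problem with unknown diagonal comes from factor analysis, and its \emph{minimum} typical rank was found by Shapiro \cite{Sh}.

\subsection{Main results in detail}
Graphs may have loops but, unless we say otherwise, no multiple edges. A loop is an odd cycle. As in \cite{BBL}, the known entries are the edges of a graph $G$ on $n$ vertices. We work with the complement $H=G^c$, whose edges and loops are the unknown entries, and we put
\[
\kappa(H):=n-(\text{maximum typical rank of }G).
\]
Let $\tau(H)$ be the least size of an \emph{odd cycle transversal}, that is, of a set of vertices whose deletion makes $H$ bipartite. The results quoted from \cite{BBL} say that $\kappa(H)\le\tau(H)$, and that $\kappa(H)=0$ implies $\tau(H)=0$. Here is our extension.

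\begin{thm*}[Theorem \ref{thm:main}]
There is an absolute constant $c$ such that every graph $H$ satisfies
\[
\kappa(H)\le\tau(H)\le c\,\kappa(H)\,3^{\kappa(H)/2}.
\]
If $H$ is connected and has maximum degree $\Delta$, then also $\tau(H)\le\Delta\,(\kappa(H)+1)^c$.
\end{thm*}

Both bounds come from a structure theorem. Let $d_k$ be the least $n$ for which the graph of $n$ isolated loops has $\kappa\ge k$. We will see that $\binom{k+1}{2}\le d_k=O(3^{k/2})$.

\begin{thm*}[Theorem \ref{thm:structure}]
If $\kappa(H)<k$, then one can delete $k^{O(1)}$ vertices from $H$ so that fewer than $d_k$ non-bipartite components remain, each with fewer than $2k$ vertices.
\end{thm*}

Thus the largest value of $\tau$ among graphs with $\kappa<k$ lies between $d_k-1$ and $2kd_k+k^{O(1)}$. We do not determine the growth of $d_k$, so we do not know whether the exponential in Theorem \ref{thm:main} is needed. In corank one we have an exact answer.

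\begin{thm*}[Theorem \ref{thm:corankone}]
A graph $G$ on $n$ vertices has $n-1$ as a typical rank if and only if $G^c$ has an edge and either $\tau(G^c)\le1$ or $G^c$ is the disjoint union of a bipartite graph and two isolated loops.
\end{thm*}

Finally, \cite[Conjecture 4.6]{BBL} predicts that the inertias of $G$-partial matrices with no singular completion are the sizes of the color classes in proper two-colorings of $G^c$. Theorem \ref{thm:inertia} proves this for generic partial matrices, and Example \ref{exm:inertia} shows that genericity is necessary.

\section{Tools}

\subsection{Reductions}
We identify real symmetric matrices with quadratic forms. Let $L_H$ be the span of the monomials $x_ix_j$ with $ij\in E(H)$. The completions of a $G$-partial matrix form a coset $M+L_H$.

\begin{defn}
For a linear space $L$ of quadratic forms on $\rr^n$, let $\cD_k(L)$ be the Euclidean closure of the set of $M$ such that $M+L$ contains a matrix of corank at least $k$. Let $\kappa(L)$ be the largest $k$ for which $\cD_k(L)$ contains every symmetric matrix.
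\end{defn}

A dense semialgebraic set contains a dense open set, so $\kappa(L_H)=\kappa(H)$. The matrices of corank at least $k$ have codimension $\binom{k+1}2$, so $\kappa(H)\ge k$ requires $|E(H)|\ge\binom{k+1}2$.

\begin{lem}\label{lem:kernel}
Let $X\in L$ and $K=\ker X$. If $M|_K\in\cD_k(L|_K)$, then $M\in\cD_k(L)$. In particular, $\kappa(L)\ge\kappa(L|_K)$.
\end{lem}
\begin{proof}
The set $\cD_k(L)$ is closed and invariant under adding elements of $L$, so we may assume that $M|_K$ has corank at least $k$. In a basis that begins with a basis of $K$,
\[
M+tX=\begin{pmatrix}A&B\\B^T&D+tX_0\end{pmatrix}
\]
with $X_0$ invertible. For large $t$, add $B(D+tX_0)^{-1}B^T$ to the upper left block. The result has Schur complement $A$, and hence corank at least $k$. The added term tends to zero as $t\to\infty$.
\end{proof}

Suppose that $v$ has no loop and has exactly two neighbors $a,b$. To \emph{fold} at $v$ is to delete $v$ and identify $a$ with $b$. An edge $ab$ becomes a loop, and parallel edges are merged. This is the bicontraction of matching theory.

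\begin{cor}\label{cor:fold}
Passing to a subgraph or folding does not increase $\kappa$. Consequently, if $H$ contains a subdivision of $J$ in which every edge is subdivided an even number of times, then $\kappa(H)\ge\kappa(J)$.
\end{cor}
\begin{proof}
Deleting an edge shrinks $L_H$. An isolated vertex corresponds to a fully known row, which is removed by a Schur complement, as in \cite{BBL}. For a fold, apply Lemma \ref{lem:kernel} to $X=x_v(x_a-x_b)$, whose kernel is $\{x_v=0,\ x_a=x_b\}$.
\end{proof}

\subsection{Completions at infinity}
Let $\LG_n$ be the compact manifold of Lagrangian subspaces of $\rr^{2n}=\cc^n$, on which $U(n)$ acts transitively. The subspaces $\Gamma(X)=\{(x,Xx):x\in\rr^n\}$, for $X$ symmetric, form a dense open chart. Write $\overline L$ for the closure of $\Gamma(L)$ in $\LG_n$.

\begin{lem}\label{lem:lagrangian}
We have $\kappa(L)\ge k$ if and only if for every $\Lambda\in\LG_n$ there is $\Pi\in\overline L$ with $\dim(\Pi\cap\Lambda)\ge k$.
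\end{lem}
\begin{proof}
Note that $\Gamma(X)\cap\Gamma(-M)\cong\ker(M+X)$. If $\kappa(L)\ge k$, the condition therefore holds for a dense set of $\Lambda$, and by compactness for all $\Lambda$. Conversely, suppose that $\Pi=\lim\Gamma(X_j)$, with $X_j\in L$, meets $\Gamma(-M)$ in dimension at least $k$. Choose $g_j\to1$ in $U(n)$ with $g_j\Pi=\Gamma(X_j)$. For large $j$ we have $g_j\Gamma(-M)=\Gamma(-M_j)$, where $M_j\to M$ and $M_j+X_j$ has corank at least $k$.
\end{proof}

The next lemma is an instance of the Lusternik--Schnirelmann covering argument.

\begin{lem}\label{lem:cup}
If $\kappa(L)<k$, then any product of $k$ classes of positive degree in $H^*(\LG_n;\mathbb F_2)$ restricts to zero on $\overline L$.
\end{lem}
\begin{proof}
Choose $\Lambda$ meeting every $\Pi\in\overline L$ in dimension less than $k$, and choose unitary coordinates with $\Lambda=\rr^n$. If $\Pi=g\rr^n$ with $g\in U(n)$, then $\Pi$ is the fixed space of $z\mapsto U_\Pi\bar z$, where $U_\Pi=gg^T$ depends only on $\Pi$. The eigenspaces of this symmetric unitary matrix are stable under conjugation. Hence $\dim(\Pi\cap e^{i\theta}\rr^n)$ is the multiplicity of its eigenvalue $e^{2i\theta}$.

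By compactness, some arc around $1$ contains fewer than $k$ eigenvalues of $U_\Pi$ for every $\Pi\in\overline L$. Take $k$ distinct points $e^{2i\theta_j}$ of this arc. Then $\overline L$ is covered by the $k$ open sets $\{\Pi:\Pi\cap e^{i\theta_j}\rr^n=0\}$. Each is an affine chart of $\LG_n$, so the $j$th class vanishes on the $j$th set, and the product vanishes on their union.
\end{proof}

\section{Patterns that force a large corank}

\subsection{Disjoint odd cycles}
Let $\nu(H)$ be the maximum number of disjoint odd cycles in $H$; throughout, disjoint means vertex-disjoint. Odd cycles fold to loops, so $\nu(H)\ge d_k$ implies $\kappa(H)\ge k$. The first bound below uses a recursion like those in \cite{DK,AFFMP}. The second uses topology to improve the base.

\begin{prop}\label{prop:diagonal}
We have $d_k\le2^k-1$ and $d_k=O(3^{k/2})$.
\end{prop}
\begin{proof}
For $n$ loops, $\overline L$ consists of the sums $\ell_1\oplus\dots\oplus\ell_n\subset(\rr^2)^n$ of lines. Let $m=d_k$, with $d_0=0$, and let $\Lambda$ be Lagrangian in $V_1\oplus V_2=(\rr^2)^s\oplus(\rr^2)^m$. The space $W=\Lambda\cap V_1$ has dimension at least $s-m$. Given a sum of lines $\Pi_1\subset V_1$, project $\Lambda\cap(\Pi_1\oplus V_2)$ to $V_2$. The kernel is $W\cap\Pi_1$, and the image is Lagrangian by linear symplectic reduction. Lemma \ref{lem:lagrangian} thus gives a sum of lines $\Pi_2\subset V_2$ with
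\[
\dim\bigl(\Lambda\cap(\Pi_1\oplus\Pi_2)\bigr)\ge\dim(W\cap\Pi_1)+k.
\]
If $s=m+1$, we can choose $\Pi_1$ through a nonzero vector of $W$. Hence $d_{k+1}\le2d_k+1$.

Next consider the bilinear map $W\times W\to\rr^{s+1}$ given by
\[
(y,z)\mapsto\bigl(\langle y,z\rangle,\det(y_1,z_1),\dots,\det(y_s,z_s)\bigr),
\]
where $y_i,z_i\in\rr^2$ are the components of $y,z$. If it vanishes at a pair of nonzero vectors, these are independent and lie in a common $\Pi_1$. Otherwise the map is \emph{nonsingular}. We use two known results.
\begin{itemize}
\item A nonsingular bilinear map $\rr^d\times\rr^d\to\rr^{s+1}$ with $s>d$ yields an immersion of $\RP^{d-1}$ in $\rr^s$ \cite{Gi}.
\item The space $\RP^{2(j+\alpha(j)-1)}$ does not immerse in $\rr^{4j-2\alpha(j)}$, where $\alpha(j)$ is the number of ones in the binary expansion of $j$ \cite{Da}.
\end{itemize}
Taking $j=\lceil s/4\rceil+\lceil\log_2s\rceil$, we see that nonsingularity forces $s-m\le s/2+O(\log s)$. This fails for some $s=2m+O(\log m)$. Therefore $d_{k+2}\le3d_k+O(\log d_k)=3d_k+O(k)$, which gives the second bound.
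\end{proof}

\subsection{Large non-bipartite subgraphs}
When the odd cycles lie in large disjoint connected subgraphs, only $k$ of them are needed.

\begin{prop}\label{prop:pieces}
Suppose that $H$ contains $k$ disjoint connected non-bipartite subgraphs. If their numbers of vertices are pairwise distinct, or are all at least $2k$, then $\kappa(H)\ge k$.
\end{prop}

For the proof we need one cohomology computation. Let $\mathcal E$ be the tautological bundle on the Lagrangian Grassmannian, and let $w_i$ be its Stiefel--Whitney classes.

\begin{lem}\label{lem:unicyclic}
Let $F$ be a connected graph on $m$ vertices with exactly one cycle, which is odd. On $\overline{L_F}$ we have $w_iw_j=0$ for all $i,j\ge1$, and $w_m\ne0$.
\end{lem}
\begin{proof}
The first claim follows from Lemma \ref{lem:cup}, since $\kappa(F)\le\tau(F)=1$.

If $p\in\rr^m$ has no zero coordinate, then $X\mapsto Xp$ is an isomorphism $L_F\to\rr^m$. Indeed, $F$ has $m$ edges, and if $Xp=0$ then the edge weights $X_{ij}p_ip_j$ sum to zero at every vertex. They vanish off the cycle by pruning leaves, and then on the cycle because it is odd. Solving $Xp=\xi$ therefore defines a rational map $[p:\xi]\mapsto\Gamma(X)$ on $\RP^{2m-1}$.

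Eliminate its indeterminacies by blowing up over $\rr$ \cite{Hi}, and take real points. This gives a closed manifold $Y$, a map $Y\to\RP^{2m-1}$ of degree one modulo $2$, and a continuous map $Y\to\overline{L_F}$ that agrees with the rational map on a dense open set. Pull everything back to $Y$. Let $\gamma$ be the tautological line bundle of projective space and put $h=w_1(\gamma)$, so that $h^{2m-1}\ne0$. By continuity $\gamma\subset\mathcal E$. Hence $\gamma\otimes\mathcal E$ has a nowhere zero section, and
\[
h^m=w_1h^{m-1}+\dots+w_m.
\]
The first claim now gives $w_ih^m=0$ for $i\ge1$. Multiplying the displayed identity by $h^{m-1}$, we obtain $w_mh^{m-1}=h^{2m-1}\ne0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pieces}]
By Corollary \ref{cor:fold}, we may assume that $H=F_1\sqcup\dots\sqcup F_k$ with each $F_a$ as in Lemma \ref{lem:unicyclic}. Deleting a leaf removes one vertex, and folding a cycle removes two. So under the second hypothesis we can shrink $F_a$ to $2a-1$ or $2a$ vertices. We may thus assume that the orders $m_1,\dots,m_k$ are distinct.

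On $\overline{L_H}=\prod_a\overline{L_{F_a}}$ we have $\mathcal E=\bigoplus_a\mathcal E_a$. Expand $w_{m_1}(\mathcal E)\cdots w_{m_k}(\mathcal E)$ by the Whitney formula. By Lemma \ref{lem:unicyclic}, a term vanishes if two of the $k$ factors contribute classes of positive degree from the same $\mathcal E_a$. What remains is the sum of $\prod_aw_{m_{\pi(a)}}(\mathcal E_a)$ over permutations $\pi$. Since $\mathcal E_a$ has rank $m_a$, only the identity contributes, and its term is nonzero by the K\"unneth formula. Now apply Lemma \ref{lem:cup}.
\end{proof}

\subsection{A twisted band}
A graph can have large $\tau$ without having two disjoint odd cycles, as Escher walls show \cite{Re}. Our last pattern deals with such graphs.

Let $k\ge2$ be even. For $|a-b|=1$, say that a $k\times k$ matrix has \emph{type} $(a,b)$ if its off-diagonal entries vanish outside position $(a,b)$. Gaussian elimination with neighboring rows writes any invertible matrix as a product of $O(k^2)$ such matrices. The identity has every type. So by cycling through the types we obtain a list of $O(k^3)$ types whose product map attains every invertible matrix. By Sard's theorem, this map is a submersion at some point with invertible value. Write the list twice, as $(a_1,b_1),\dots,(a_\ell,b_\ell)$. For the doubled list, \emph{every} invertible matrix is attained at a point where the product map is a submersion.

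\begin{defn}
Put $q=2\ell+3$. The graph $J_k$ has vertices $(j,a)$ for $0\le j\le q$ and $1\le a\le k$, with $(q,a)$ identified with $(0,k+1-a)$. We call $j$ the \emph{layer} of $(j,a)$. The edge set is $E_1\cup\dots\cup E_q$. Here $E_j$ consists of the $k$ edges $(j-1,a)(j,a)$ together with, if $j=2i+1$ and $1\le i\le\ell$, the edge $(j-1,a_i)(j,b_i)$.
\end{defn}

The graph $J_k$ has $O(k^4)$ edges. All its degrees are two, except for at most one vertex of degree three in each layer other than layer $0$.

\begin{prop}\label{prop:band}
We have $\kappa(J_k)\ge k$.
\end{prop}
\begin{proof}
Let $x_j\in\rr^k$ hold the variables of layer $j$, so that $x_q=Rx_0$ for a permutation matrix $R$. Take $B_1=B_q=I$ and $B_{2i+1}$ of type $(a_i,b_i)$. Then
\[
X=\sum_{j\text{ odd},\ j<q}(B_j^Tx_{j-1}-x_{j+1})^Tx_j+x_{q-1}^TRx_0
\]
belongs to $L=L_{J_k}$. Its restriction to $x_0=0$ is nondegenerate, being a block triangular pairing between odd and even layers. The Schur complement $\sigma(X)$ of this restriction is the critical value of $X$ for fixed $x_0$. At the critical point $x_{j+1}=B_j^Tx_{j-1}$ for odd $j<q$, so
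\[
\sigma(X)=x_0^TB_3B_5\cdots B_{q-2}R\,x_0.
\]
As $k$ is even, we can choose the $B_j$ so that $B_3\cdots B_{q-2}R$ is invertible and skew-symmetric and the product map is a submersion there. Then $\sigma(X)=0$, so $K=\ker X$ has dimension $k$ and is parametrized by $x_0$. Moreover, the differential of $\sigma$ at $X$ maps $L$ onto all quadratic forms in $x_0$. That differential is $Y\mapsto Y|_K$. Hence $L|_K$ contains every form on $K$, and Lemma \ref{lem:kernel} applies.
\end{proof}

\section{High maximum typical ranks}

\subsection{The structure theorem}
This section proves the following two results.

\begin{thm}\label{thm:structure}
There is a constant $c_0$ with the following property. If $k\ge2$ and $\kappa(H)<k$, then there is a set $Z$ of at most $k^{c_0}$ vertices such that $H-Z$ has fewer than $d_k$ non-bipartite components, each with fewer than $2k$ vertices.
\end{thm}

\begin{thm}\label{thm:main}
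There is a constant $c$ such that $\kappa(H)\le\tau(H)\le c\,\kappa(H)\,3^{\kappa(H)/2}$ for every graph $H$. If $H$ is connected and has maximum degree $\Delta$, then $\tau(H)\le\Delta\,(\kappa(H)+1)^c$.
\end{thm}

We deduce them from a proposition whose proof occupies the next subsection.

\begin{prop}\label{prop:few}
If $\kappa(H)<k$ and $\nu(H)<k$, then $\tau(H)\le k^{O(1)}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Take a maximal family of disjoint connected non-bipartite subgraphs with exactly $2k$ vertices each. By Proposition \ref{prop:pieces}, their vertices form a set $Z_0$ of size less than $2k^2$. Let $H'$ be the union of the components of $H-Z_0$ with at least $2k$ vertices. By maximality, every odd cycle of $H'$ has more than $2k$ vertices. So $\nu(H')<k$, again by Proposition \ref{prop:pieces}. Let $Z$ consist of $Z_0$ and the odd cycle transversal of $H'$ given by Proposition \ref{prop:few}. The non-bipartite components of $H-Z$ have fewer than $2k$ vertices, and there are at most $\nu(H)<d_k$ of them.
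\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first inequality is \cite[Corollary 2.3]{BBL}. If $\kappa(H)=0$, then $\tau(H)=0$ because $d_1=1$. Otherwise apply Theorem \ref{thm:structure} with $k=\kappa(H)+1$. Deleting $Z$ and all non-bipartite components of $H-Z$ gives $\tau(H)\le k^{c_0}+2kd_k$, and Proposition \ref{prop:diagonal} finishes the general case. If $H$ is connected, then $H-Z$ has at most $\Delta k^{c_0}$ components, and we use this bound in place of $d_k$.
\end{proof}

\subsection{Finding the twisted band}
The strategy is that of Reed's theorem on Escher walls \cite{Re}: find a bipartite wall, and then attach many odd paths to it. See also \cite{HJW}. We give the whole argument, because we need polynomial bounds and must control the parity of every subdivided edge.

An \emph{$r$-wall} is a subdivision of the standard brick wall with $r$ disjoint horizontal paths $R_1,\dots,R_r$ and $r$ disjoint vertical paths $C_1,\dots,C_r$. We call these \emph{rows} and \emph{columns}, and number them from the bottom and from the left. Each $R_i\cap C_j$ is a path. Two columns and two or more rows span a \emph{ladder}, which consists of the row segments between the two columns and the column segments joining their ends. Ladders are $2$-connected. Recall that any two vertices of a $2$-connected loopless non-bipartite graph are joined by paths of both parities.

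We quote two results. The first is the polynomial grid theorem of Chekuri and Chuzhoy \cite{CC}, in a form due to Thilikos and Wiederrecht; see \cite[Proposition 2.5]{GSW}.

\begin{thm}\label{thm:wall}
There is a constant $c_1\ge1$ with the following property. Let $r\ge3$ and $X\subseteq V(H)$. Suppose that whenever $|Z|\le c_1r^{20}$, some component $K_Z$ of $H-Z$ contains more than two thirds of $X$. Then $H$ contains an $r$-wall such that, whenever $|Z|<r$, every row that avoids $Z$ lies in $K_Z$.
\end{thm}

An \emph{$S$-path} is a path with two distinct ends, both in $S$.

\begin{thm}[Geelen, Gerards, Reed, Seymour and Vetta \cite{GGRSV}]\label{thm:paths}
For $S\subseteq V(H)$ and $p\ge1$, either there are $p$ disjoint odd $S$-paths, or some set of at most $2p-2$ vertices meets all odd $S$-paths.
\end{thm}

\begin{proof}[Proof of Proposition \ref{prop:few}]
We may assume that $k$ is even. Put
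\[
t=|E(J_k)|,\quad p=t^3,\quad u=5p,\quad w=8p+8,\quad r=100uw,\quad s=c_1(kr)^{20}.
\]
Let $f(0)=0$ and $f(\nu)=3s(2\nu-1)$ for $\nu\ge1$. We show that $\tau(H)\le f(\nu(H))$. Suppose that $H$ is a counterexample with as few vertices as possible, and write $\nu=\nu(H)$. Then $\nu\ge1$ and $\tau(H)>3s$.

\smallskip
\emph{Step 1: a bipartite wall.}
If $|Z|\le s$, then $H-Z$ has a non-bipartite component $K_Z$. We claim that
\begin{equation}\label{eq:big}
H-V(K_Z)\text{ is bipartite.}
\end{equation}
Otherwise $\nu_1=\nu(K_Z)$ and $\nu_2=\nu(H-Z-V(K_Z))$ satisfy $1\le\nu_1\le\nu-1$ and $\nu_1+\nu_2\le\nu$. Minimality then gives $\tau(H)\le s+f(\nu_1)+f(\nu_2)\le f(\nu)$, a contradiction.

Let $X$ be a minimum odd cycle transversal. By \eqref{eq:big}, the set $(X\cap V(K_Z))\cup Z$ is also a transversal. So $K_Z$ contains at least $|X|-s>\frac23|X|$ vertices of $X$, and Theorem \ref{thm:wall} provides a $kr$-wall. Among $k$ disjoint $r$-subwalls, one is bipartite because $\nu<k$. Call it $W$, and fix a two-coloring of it. If $|Z|<r$, then the rows of $W$ avoiding $Z$ are joined by a column avoiding $Z$, and one of them lies in a row of the larger wall avoiding $Z$. Hence they all lie in $K_Z$. From now on, rows and columns are those of $W$.

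\smallskip
\emph{Step 2: odd paths that miss a strip.}
Choose $s_j\in R_j\cap C_j$ for $r/3<j\le2r/3$. Let $S$ consist of those $s_j$ that have the majority color, so $|S|\ge r/7$. We claim that there are $u$ disjoint odd $S$-paths.

Let $|Z|\le2u$. Choose a column avoiding $Z$ in each outer third of $W$. With the rows avoiding $Z$, these span a ladder that contains at least two vertices of $S$. Let $N$ be the block of $H-Z$ containing the ladder, where loops count as separate blocks. Suppose that $N$ is bipartite. An odd cycle $O$ of $H-Z$ then lies in another block. So for some vertex $z$, the component of $H-Z-z$ containing $N-z$ misses $O$. This component contains a row, and hence is $K_{Z\cup\{z\}}$, contrary to \eqref{eq:big}. Thus $N$ is not bipartite and contains an odd $S$-path. Theorem \ref{thm:paths} proves the claim.

We now reroute these paths, as in \cite{GGRSV}. For $s_j\in S$, let $T_j$ be the part of $W$ from $C_j$ up to, but excluding, the next column that meets $S$. For the last such $j$, let $T_j=C_j$. These subgraphs are disjoint and connected. Choose the $u$ paths to use as few edges outside $\bigcup T_j$ as possible.

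Suppose that they meet $T_j$ although $s_j$ is not one of their ends. Walk in $T_j$ from $s_j$ until first reaching one of the paths, $P$. Continuing along $P$ in one of its two directions gives an odd $S$-path, which can replace $P$. The discarded part of $P$ has an edge outside $\bigcup T_j$, contradicting our choice. So the paths meet at most $2u$ of the $T_j$. Since $(|S|-2u)/(2u+1)\ge w$, they avoid a vertical strip in the middle third, made of $w$ consecutive columns and the row segments between them.

\smallskip
\emph{Step 3: odd paths attached to a box.}
For each column $C_j$ of the strip, let the \emph{terminal} $z_j$ be its first vertex on $R_{3k+1}$ when read from the bottom. The \emph{box} $Q$ consists of these columns up to their terminals, together with the segments of $R_1,\dots,R_{3k}$ across the strip. Let $v_j$ be the first vertex of $R_{2k}$ reached on descending $C_j$ from $z_j$. Choose a set $S'$ of $w/4=2p+2$ terminals $z_j$ such that all of them have one color and all the corresponding $v_j$ have one color.

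We claim that $H'=H-(V(Q)\setminus S')$ has $p$ disjoint odd $S'$-paths. Let $|Z|\le2p$. As $u>2|Z|$, there is a path $P$ from Step 2 such that $Z$ misses $P$ and the two rows through its ends. These rows, with a column avoiding $Z$ in each outer third, span a cycle $D$ through both ends of $P$. The graph $D\cup P$ is $2$-connected and avoids $Q$ and $Z$. It is not bipartite, because $P$ is odd and its ends have the same color in $W$. Now take two columns that avoid $Z$ and have terminals in $S'$. Follow them upward from their terminals until they first meet $D\cup P$, and join them there by a path of the appropriate parity. This is an odd $S'$-path in $H'-Z$, so Theorem \ref{thm:paths} proves the claim.

Call the $p$ paths \emph{handles}. The ends of a handle determine an interval of columns. Either $t$ of these intervals are pairwise disjoint, or more than $t^2$ share a point. In the latter case the Erd\H os--Szekeres theorem gives $t$ that are pairwise nested or pairwise crossing.

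\smallskip
\emph{Step 4: routing inside the box.}
Two terminals in $S'$ are joined by an \emph{arch} on any row $R_i$ with $i\le3k$: descend from both to $R_i$ and connect along that row. Arches have even length. Two arches are disjoint if their intervals are disjoint, or if their intervals are strictly nested and the outer arch uses a lower row. So in the disjoint and nested cases we can close $k$ handles into disjoint odd cycles, contrary to $\nu<k$.

In the crossing case we have handles $P_1,\dots,P_t$ whose left ends occur in this order, followed by their right ends in the same order. List the edges of $J_k$ as $e_1,\dots,e_t$, taking $E_1,\dots,E_q$ in turn. Within $E_j$, order the edges $(j-1,a)(j,b)$ by $a+b$, increasingly for odd $j$ and decreasingly for even $j$. Label the ends of $P_i$ by the ends of $e_i\in E_j$, putting layer $j-1$ on the left for odd $j$ and on the right for even $j$.

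For $0<j<q$, the ends labeled by layer $j$ are consecutive. Their second coordinates read $1,\dots,k,k,\dots,1$ or $k,\dots,1,1,\dots,k$, with at most one entry doubled. The ends labeled by layer $0$ are the first $k$ and the last $k$ of all the ends, and they read $1,\dots,k$ and $k,\dots,1$.

Join equal labels of layer $0$ by nested arches on rows $1,\dots,k$. In each other layer, join the outermost occurrences of each label by nested arches on $k$ consecutive rows among $k+1,\dots,3k$. Choose these rows so that the label occurring three times, if there is one, uses row $2k$. Attach its middle occurrence $z_j$ by descending to $v_j$. We obtain disjoint trees in $Q$, one for each vertex of $J_k$.

In each tree choose a center with the color of the $v_j$, taking the branch vertex if there is one. The path between two centers through a handle consists of the odd handle and two legs of equal parity, so it is odd. Thus $H$ contains a subdivision of $J_k$ in which every edge is an odd path. Corollary \ref{cor:fold} and Proposition \ref{prop:band} give $\kappa(H)\ge k$, a contradiction.
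\end{proof}

\section{The two highest ranks}

\subsection{Typical rank $n-1$}

\begin{thm}\label{thm:corankone}
We have $\kappa(H)\le1$ if and only if $\tau(H)\le1$ or $H$ is the disjoint union of a bipartite graph and two isolated loops. The rank $n-1$ is typical for $H^c$ if and only if this condition holds and $H$ has an edge.
\end{thm}

The proof uses two lemmas. An \emph{odd $K_4$} is a subdivision of $K_4$ in which all four triangles become odd cycles. An \emph{odd double triangle} is a subdivision of a triangle with doubled edges in which all three digons become odd cycles. The first lemma belongs to the known theory of signed graphs without two disjoint odd cycles (compare \cite{Sl}); we include a short proof.

\begin{lem}\label{lem:signed}
If $\nu(H)=1$ and $\tau(H)\ge2$, then $H$ contains an odd $K_4$ or an odd double triangle.
\end{lem}
\begin{proof}
We use multigraphs whose edges are labeled odd or even, starting from $H$ with every edge odd. Switching the labels of all non-loop edges at a vertex preserves the parities of cycles. A non-loop edge may be contracted after switching makes it even. Let $\Sigma$ be a minor that is minimal subject to $\tau\ge2$. It has no two disjoint odd cycles, and hence no odd loop. By minimality it has no even loop or even digon. For any edge $xy$, one vertex meets all odd cycles of $\Sigma/xy$, and this must be the contracted vertex. Therefore
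\begin{equation}\label{eq:meet}
\text{every odd cycle of $\Sigma$ contains an end of every edge.}
\end{equation}

Suppose that $\Sigma$ has a digon on $a,b$. By \eqref{eq:meet}, an odd cycle avoiding $a$ is a digon at $b$, and one avoiding $b$ is a digon at $a$. These two intersect, so we have a doubled triangle with odd digons.

Otherwise $\Sigma$ is simple. A shortest odd cycle $C$ is chordless, and the vertices outside it are independent. For $c\in C$, the graph $\Sigma-c$ has an odd cycle, and so has one, $C_c$, formed by a subpath of $C-c$ and a single vertex $u_c\notin C$. By \eqref{eq:meet}, the subpath is all of $C-c$. If $a$ is next to $c$ on $C$, the edge $u_ac$ must meet $C_c$, so $u_a=u_c$. Thus all $u_c$ equal one vertex $u$, which is adjacent to all of $C$. As $C$ and $C_c$ are odd, consecutive triangles at $u$ have equal parity. Their sum is $C$, so all are odd. Now \eqref{eq:meet} forces $|C|=3$, and we have a $K_4$ with odd triangles.

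It remains to undo the contractions. Since $K_4$ is cubic, it lifts to a subdivision. So does the doubled triangle on $a,b,c$, unless we can split one vertex, say $a$, into adjacent vertices $a_1,a_2$ of degree three. In that case each $a_i$ is adjacent to both $b$ and $c$, as $\nu=1$. The triangles $a_1a_2b$ and $a_1a_2c$ are odd, and one of the two edges $bc$ completes a $K_4$ with odd triangles.
\end{proof}

\begin{lem}\label{lem:small}
If $H$ is an odd $K_4$ or an odd double triangle, then $\kappa(H)\ge2$.
\end{lem}
\begin{proof}
By folding, we may assume that every subdivided edge has length one or two. In an odd $K_4$, those of length two form a cut of $K_4$. This leaves four graphs. For $K_4$ itself only the diagonal is known, and any diagonal is realized by the Gram matrix of four vectors in an indefinite plane.

For the other three graphs, suppose that $M\notin\cD_2(L_H)$. We may assume that its diagonal entries are nonzero, and we give each vertex $v$ the sign of $M_{vv}$. Let $O$ be an even cycle with color classes $U_1,U_2$. Suppose that the set $Y$ of remaining vertices is nonempty, and that each of them has neighbors in both classes. We claim:
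\begin{equation}\label{eq:rule}
\begin{gathered}
\text{all vertices of $Y$ have the same sign, and some $U_i$ is independent}\\
\text{and consists of vertices of the opposite sign.}
\end{gathered}
\end{equation}
To see this, let $p,p'$ be any vectors with supports $U_1,U_2$. Give the edges $ij$ of $O$, where $i\in U_1$, the weights $\pm1/(p_ip'_j)$ with alternating signs. The resulting $X\in L_H$ has a kernel $K$ with basis $p,p'$ and $e_y$ for $y\in Y$. Modulo $L_H|_K$, every entry of $M|_K$ in the rows of $p$ and $p'$ is free, except for the diagonal entry of an independent class. We can give that entry the sign of any vertex in the class, by taking $p$ or $p'$ near a coordinate vector. So if \eqref{eq:rule} fails, we can arrange that these diagonal entries are values of the principal subform $M[Y]$. A Gram matrix of vectors in $(\rr^Y,M[Y])$ then completes $M|_K$ to corank at least two. This contradicts Lemma \ref{lem:kernel}, and proves the claim.

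\emph{The double triangle.} Here $abc$ is a triangle, and $a',b',c'$ are adjacent to $\{b,c\}$, $\{a,c\}$, $\{a,b\}$ respectively. Applying \eqref{eq:rule} to the cycle $ac'bc$ shows that the sign of $c'$ is opposite to those of $a'$ and $b'$. By symmetry the three signs are pairwise opposite, which is impossible.

\emph{$K_4$ with a subdivided star.} Here $abc$ is a triangle, and there are paths $oa'a$, $ob'b$, $oc'c$. The cycle $ob'bacc'$ shows that the sign of $a'$ is opposite to those of $b'$ and $c'$, and we conclude in the same way.

\emph{$K_4$ with a subdivided four-cycle.} Here $ab$ and $cd$ are edges, and the other edges are subdivided by $y_{ac},y_{ad},y_{bc},y_{bd}$. Apply \eqref{eq:rule} to $a\,b\,y_{bc}\,c\,d\,y_{ad}$. Up to a global sign, $y_{ac}$ and $y_{bd}$ are positive, and one of $\{a,d,y_{bc}\}$ and $\{b,c,y_{ad}\}$ is negative. Now exchange $c$ and $d$ and apply \eqref{eq:rule} again. Both $y_{ad}$ and $y_{bc}$ must be negative, so one of $\{a,c\}$ and $\{b,d\}$ is positive. Each of these meets both $\{a,d\}$ and $\{b,c\}$, a contradiction.
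\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:corankone}]
Suppose that $\kappa(H)\le1$ and $\tau(H)\ge2$. By Lemmas \ref{lem:signed} and \ref{lem:small}, there are two disjoint odd cycles. If one of them is not a loop, or has a neighbor outside the two cycles, then folding the other to a loop contradicts Proposition \ref{prop:pieces}. So both are loops. They are not adjacent, since a fully unknown $2\times2$ matrix has a completion of corank two. Hence they are isolated, and the rest of $H$ is bipartite because $d_2\le3$.

Conversely, $\tau(H)\le1$ gives $\kappa(H)\le1$. Suppose instead that $H$ consists of two isolated loops and a bipartite graph $H_0$ with color classes $A,B$. Put $S=I_A\oplus(-I_B)$, and take $M$ near $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\oplus S$. For $X\in L_{H_0}$ the matrix $SX$ is skew-symmetric. So in every completion, the block $D$ on $A\cup B$ satisfies $y^TSDy\ge\frac12|y|^2$, and $\|D^{-1}\|\le2$. The Schur complement of $D$ is then a $2\times2$ matrix with off-diagonal entry near $1$. Thus the corank is at most one.

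The last statement follows because the typical ranks form an interval, and the generic completion rank is less than $n$ exactly when some entry is unknown.
\end{proof}

\subsection{Inertia in the full-rank case}
Let $H$ be bipartite, and let $\Omega_H$ be the complement of $\cD_1(L_H)$. It is the largest open $L_H$-invariant set of nonsingular matrices. In particular, it contains the completions of every generic partial matrix that has no singular completion.

\begin{thm}\label{thm:inertia}
Some matrix in $\Omega_H$ has $a$ positive and $b$ negative eigenvalues if and only if $H$ has a proper two-coloring with classes of sizes $a$ and $b$.
\end{thm}
\begin{proof}
Given a coloring, make the two diagonal blocks definite of opposite signs, as in \cite[Proposition 2.5]{BBL}.

For the converse, let $M\in\Omega_H$ and $N=M^{-1}$. Every edge $ij$ satisfies $N_{ii}N_{jj}<0$. Otherwise we could perturb $M$ within $\Omega_H$ so that $N_{ii}N_{jj}>0$. Adding $t$ to the entries $ij$ and $ji$ multiplies the determinant by $(1+tN_{ij})^2-t^2N_{ii}N_{jj}$, which would then have a real root. So $\varepsilon_M(i)=\sign N_{ii}$ properly colors the non-isolated vertices.

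Write $\sig$ for the signature, and $M\setminus S$ for the matrix with the rows and columns in $S$ deleted. If $S$ is an edge or a single non-isolated vertex, then the principal submatrix $N[S]$ is invertible. Hence $M\setminus S$ is invertible, its inverse is the Schur complement $N/N[S]$, and
\[
\sig M=\sig(M\setminus S)+\sig N[S].
\]
This holds for all $M\in\Omega_H$. The image of $\Omega_H$ under deleting $S$ is open and $L_{H-S}$-invariant, so it lies in $\Omega_{H-S}$.

Let $K$ be a component with at least two vertices. We claim that $M\setminus K\in\Omega_{H-K}$ and
\[
\sig M=\sig(M\setminus K)+\sum_{i\in K}\varepsilon_M(i).
\]
If $K$ is an edge, take $S=K$ and note that $\det N[K]<0$. Otherwise choose $v$ with $K-v$ connected, and a neighbor $i$ of $v$. The entry $N_{ii}-N_{iv}^2/N_{vv}$ of $(M\setminus v)^{-1}$ has the sign of $N_{ii}$. So $\varepsilon_{M\setminus v}$ and $\varepsilon_M$ agree at $i$, and hence on all of $K-v$. The claim follows by induction.

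Remove these components one at a time, recording the coloring of each. What remains is a nonsingular matrix indexed by isolated vertices, which we color to match its inertia.
\end{proof}

\begin{exm}\label{exm:inertia}
Let $D=\diag(1,1,-1,-1)$, and let $x\in\rr^4$ be unknown. Every completion of
\[
\begin{pmatrix}0&1&x^T\\1&0&0\\x&0&D\end{pmatrix}
\]
is congruent to $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\oplus D$, and so has three eigenvalues of each sign. The graph of unknown entries is $K_{1,4}$ plus an isolated vertex, which has no proper two-coloring with equal classes. Thus the conjecture fails if non-generic partial matrices are allowed.
\end{exm}

\section{Open problems}

A looped path on $n$ vertices has $\tau=n$ and $\kappa=O(\sqrt n)$, so no upper bound in Theorem \ref{thm:main} can be better than quadratic. By Theorem \ref{thm:structure}, a polynomial bound for all graphs is equivalent to a positive answer to the following question about one family of patterns.

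\begin{ques}
Is $d_k$ bounded by a polynomial in $k$?
\end{ques}

A similar gap between a quadratic and an exponential bound occurs over $\mathbb F_2$, for the vertex-minor Ramsey numbers of \cite{AFFMP}. Theorem \ref{thm:corankone} gives a polynomial-time test for $\kappa\le1$, which suggests a second question.

\begin{ques}
For each fixed $k$, can the graphs with $\kappa(H)\le k$ be recognized in polynomial time?
\end{ques}

\end{document}
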